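\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clj}{\mathcal{J}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lv}{\underline{v}}
\newcommand{\act}{\triangleright}

\begin{document}
\title{Characterization of equivariant spectral triples for homogeneous
spaces of $q$-deformed compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected compact semisimple Lie group and let $K$ be a
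closed Poisson--Lie subgroup that fixes a highest weight vector of a
nontrivial irreducible representation. For $0<q<1$, the $L_2$ space of the
quantized homogeneous space is shown to carry an equivariant Dirac operator
with nontrivial sign if and only if $K$ is the full stabilizer of such a
vector. In that case the signs are classified, each has nonzero $K$-homology
class, and each type is realized by an optimal Dirac operator. For a class of
subgroups containing all the semisimple ones, no equivariant spectral triple,
on any covariant representation, is summable below the classical dimension.
This extends the results of Chakraborty \& Pal for the odd dimensional quantum
spheres.
\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 46L87, 19K33

\section{Introduction}
A homogeneous space of a compact quantum group comes with a preferred Hilbert
space, the $L_2$ space of its invariant state. One would like to know which
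equivariant spectral triples live there, how fast their eigenvalues can grow,
and whether they detect any $K$-theory.

Chakraborty and Pal answered these questions for $SU_q(2)$ in \cite{c-p1} and
for the spheres $S_q^{2\ell+1}$ in \cite{c-p3}. They showed that the singular
values grow at most linearly in the highest weight and that the sign is
governed by a finite subset of $\bbn$. They also found an optimal
$(2\ell+1)$-summable triple with nonzero class, which was analysed further in
\cite{p-s}. For $SU_q(\ell+1)$ with $\ell>1$ they proved in \cite{c-p2} that a
Dirac operator diagonal in the Gelfand--Tsetlin basis has trivial sign. The
best summability available on the $L_2$ space, called the spectral dimension,
was computed for these spaces in \cite{c-p4}. Its value for a general $G_q$ is
asked for in \cite{sa}. All these computations rest on explicit type $A$
Clebsch--Gordan coefficients.

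The present paper treats an arbitrary simply connected compact semisimple
group $G$ and the quantized quotient $X$ of $G$ by a closed Poisson--Lie
subgroup $K$. Suppose $K$ fixes a highest weight vector of some nontrivial
irreducible representation. We prove that $L_2(X)$ has an equivariant Dirac
operator with nontrivial sign \textbf{if and only if $K$ is the full
stabilizer of a highest weight vector}. For such $K$, the sign determines a
finite dimensional representation of $K$, which in turn determines the
$K$-homology class. The dimension of this representation is, up to sign, an
index, so a nontrivial sign always has a nonzero class
(theorem~\ref{sign}). We find all the representations that occur and realize
each by a $(\dim X)$-summable operator (theorem~\ref{exist}).

We also show that $\dim X$ is the best possible summability, on $L_2(X)$ and on
every other covariant representation (theorem~\ref{growth}). This part needs a
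slightly stronger hypothesis, which holds for stabilizers of highest weight
vectors and for all proper semisimple $K$. Thus the results cover every $G_q$,
the quantum Stiefel manifolds $SU_q(n)/SU_q(n-k)$ and $SO_q(n)/SO_q(n-2)$, and
the quantum quaternion spheres. For $S_q^{2\ell+1}$ they add to \cite{c-p3} the
index of every equivariant Dirac operator on the $L_2$ space and the
summability bound in all covariant representations. It is natural to ask whether
the sign theorem holds for every $K$ that does not contain the maximal torus.
It does not (proposition~\ref{counter}), and we do not classify the signs for
the remaining subgroups.

Two related constructions should be mentioned. The Dirac operator of Neshveyev
and Tuset \cite{n-t1} on $G_q$ acts on spinors, so it is not excluded by our
theorem. The simplest of our Toeplitz modules is the Fock space of the Cartan
subproduct system of Bhattacharjee, Giselsson and Neshveyev \cite{b-g-n}. They
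identify its Cuntz--Pimsner algebra assuming a conjecture on Clebsch--Gordan
coefficients, which they verify for certain weights of $SU(n)$. We do not use
that conjecture; the estimates needed here are proved in lemma~\ref{cg}. The
use of a matrix entry that becomes normal modulo an ideal, in
proposition~\ref{key}, is adapted from Soibelman's work on the representations
of $C(G_q)$ (see \cite{ko-so}).

Section~2 fixes the terminology and outlines the method, and section~3
introduces the spaces. Section~4 contains the Clebsch--Gordan estimates and the
formula for left multiplication. Section~5 describes the representation on
$L_2(X)$. The theorems are stated and proved in section~6.

\section{Preliminaries}
\subsection{Equivariance}
Let a compact quantum group act on a unital $C^*$-algebra $A$, and let $\cla$
be the dense $*$-subalgebra spanned by the spectral subspaces. Fix a nonzero
covariant representation in the sense of \cite{c-p3}. An \textbf{equivariant
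Dirac operator} is a self-adjoint operator $D$ with compact resolvent that
commutes with the representation of the quantum group, such that each
$a\in\cla$ preserves the domain of $D$ and $[D,a]$ is bounded. Let $N_D(t)$ be
the number of eigenvalues in $[-t,t]$. We call $D$ $p$-summable if
$N_D(t)=O(t^p)$.

The projection $P_D=\chi_{[0,\infty)}(D)$ commutes with $A$ modulo compact
operators \cite{b-j}. The class of $D$ in $K^1(A)$ is that of the extension
$a\mapsto P_DaP_D$. We say that $D$ has \textbf{trivial sign} if $P_D$ or
$1-P_D$ has finite rank. The class is then zero.

\subsection{The general scheme}
For the spheres the $L_2$ space is multiplicity free. Equivariance then
diagonalizes $D$, and \cite{c-p3} compares eigenvalues along paths in a graph.
In general $D$ is an arbitrary self-adjoint matrix on each multiplicity space,
and something else has to be carried along the paths. For the singular values
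we carry a vector, by iterating an isometry which drives it into a subspace
where $D$ is easily estimated. For the sign we carry an integer, the number of
eigenvalues near $1$ of a certain compressed operator. It is constant along
straight lines in the Weyl chamber, and this is possible for only two
directions.

\section{The homogeneous spaces}
Let $G$ be a simply connected compact semisimple Lie group and $0<q<1$. Write
$\Lambda$ for the weight lattice, $\Lambda^+$ for the dominant weights,
$\alpha_i$ for the simple roots and $Q^+=\sum\bbn\alpha_i$. Let $\rho$ be half
the sum of the positive roots, $w_0$ the longest Weyl group element,
$\lambda^*=-w_0\lambda$ and $c(\lambda)=(\lambda,\lambda+2\rho)$. Fix
$\delta>0$ with $(\Lambda,\Lambda)\subset\delta\bbz$ and put
$\theta=q^{2\delta}$.

The standard facts in this section and the next can be found in
\cite{k-s,n-t3}. The algebra $U_q(\mathfrak g)$ has generators
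$E_i,F_i,k_i^{\pm1}$. Here $k_i$ acts on weight $\omega$ by
$q^{(\alpha_i,\omega)/2}$, $E_i^*=F_i$, and
\[
\Delta E_i=E_i\otimes k_i+k_i^{-1}\otimes E_i,\qquad
\Delta F_i=F_i\otimes k_i+k_i^{-1}\otimes F_i .
\]
Let $V_\lambda$ be the irreducible unitary module of highest weight $\lambda$,
with unit highest and lowest weight vectors $v_\lambda$ and $\lv_\lambda$. In
any unitary module, $\Pi_\lambda$ is the projection onto the
$\lambda$-isotypic part.

The matrix entries $u_{\xi,\eta}(x)=\langle\xi,x\eta\rangle$ span a dense
$*$-subalgebra of $C(G_q)$, which has no zero divisors \cite[9.1.9]{jo}. For an
intertwiner $\Phi$ they obey
\begin{equation}\label{entries}
u_{\xi,\eta}u_{\xi',\eta'}=u_{\xi\otimes\xi',\eta\otimes\eta'},\qquad
u_{\Phi^*\xi,\eta}=u_{\xi,\Phi\eta},\qquad
\sum_\eta u_{\xi,\eta}u_{\xi,\eta}^*=\|\xi\|^2 .
\end{equation}
Such sums always run over an orthonormal basis of weight vectors. The right
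regular action is $x\act u_{\xi,\eta}=u_{\xi,x\eta}$. For weight vectors
$\xi,\eta\in V_\lambda$, the adjoint $u_{\xi,\eta}^*$ is a multiple of some
$u_{\xi',\eta'}$ with $\xi',\eta'\in V_{\lambda^*}$ of the opposite weights,
and $E_i\act u_{\xi,\eta}^*$ is a multiple of $u_{\xi,F_i\eta}^*$. In a
covariant representation, $x(a\phi)=\sum(x_{(1)}\act a)(x_{(2)}\phi)$.

Let $S$ be a set of nodes of the Dynkin diagram, and let $L$ be a subgroup of
$\Lambda$ orthogonal to all $\alpha_i$, $i\in S$. Let $K=K^{S,L}$ be generated
by the root subgroups $SU(2)_i$, $i\in S$, and the annihilator of $L$ in the
maximal torus. These are exactly the closed Poisson--Lie subgroups of $G$
\cite[section 1]{n-t2}. Put
\[
M_\lambda=\{m\in V_\lambda:\ E_im=F_im=0\mbox{ for }i\in S,
\mbox{ all weights of $m$ lie in }L\}.
\]
The $u_{m,\zeta}$ with $\lambda\in\Lambda^+$, $m\in M_\lambda$ and
$\zeta\in V_\lambda$ span a $*$-algebra $\cla$. Its closure is $A=C(X)$, and we
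write $\dim X=\dim G/K$. Weight multiplicities and branching rules to Levi
subalgebras do not depend on $q$, so neither does $\dim M_\lambda$.

For $\nu\in\Lambda^+$ let $S_\nu=\{i:(\nu,\alpha_i)=0\}$. The stabilizer in $G$
of a highest weight vector of weight $\nu$ is $K_\nu=K^{S_\nu,\bbz\nu}$, and
$K\subset K_\nu$ if and only if $\nu\in L$. We use two hypotheses.
\begin{itemize}
\item[(A)] $L$ contains a nonzero dominant weight $\nu$.
\item[(B)] $L$ contains a nonzero dominant weight $\nu$ with $S_\nu=S$.
\end{itemize}
Every $K_\mu$ with $\mu\ne0$ satisfies (B). So does the semisimple subgroup of
any proper subdiagram $S$, for which $L$ is generated by the fundamental
weights $\omega_i$, $i\notin S$. The latter subgroup is of the form $K_\mu$
exactly when $S$ omits a single node.

\section{Preliminaries on $G_q$}
\subsection{Clebsch--Gordan coefficients}
On each tensor product of unitary modules there is an invertible operator $R$
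with the following properties.
\begin{itemize}
\item $R$ followed by the flip is an intertwiner, and $R^*=R_{21}$.
\item For weight vectors,
$R(\xi\otimes\zeta)=q^{(\wt\xi,\wt\zeta)}\xi\otimes\zeta+\sum_j\xi_j\otimes\zeta_j$.
Here $\xi_j$ arises from $\xi$ by applying a nonempty product of $E_i$'s, and
$\zeta_j$ from $\zeta$ by applying a nonempty product of $F_i$'s, up to scalars.
\item On $V_\nu\otimes V_\lambda$ one has
$R^*R=\sum_{\lambda'}q^{c(\lambda')-c(\lambda)-c(\nu)}\Pi_{\lambda'}$. Only
$\lambda'=\lambda+\beta$ with $\beta$ a weight of $V_\nu$ occur.
\end{itemize}

\begin{lmma}\label{cg}
Let $\xi\in V_\nu$ and $\zeta\in V_\lambda$ be unit weight vectors, and let
$\beta$ be a weight of $V_\nu$. With $C$ depending only on $\nu$,
\begin{enumerate}
\item $\|\Pi_{\lambda+\nu}(\lv_\nu\otimes\zeta)\|\le q^{(\nu^*,\wt\zeta-w_0\lambda)}$,
\item $\|\Pi_{\lambda+\beta}(\xi\otimes v_\lambda)\|\le Cq^{(\lambda,\beta-\wt\xi)}$,
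\item $\|\Pi_{\lambda+\beta}(v_\nu\otimes\zeta)\|\le
Cq^{(\lambda,\nu-\beta)-(\nu,\lambda-\wt\zeta)}$.
\end{enumerate}
\end{lmma}
\prf
Put $\pi_\beta=\|\Pi_{\lambda+\beta}(\xi\otimes\zeta)\|^2$ and
$c_\beta=c(\lambda+\beta)-c(\lambda)-c(\nu)$. Then
$c_\beta=2(\lambda,\beta)+O(1)$ and $c_\nu=2(\lambda,\nu)$. If $\xi$ is a
lowest or $\zeta$ a highest weight vector, then $R^*$ multiplies
$\xi\otimes\zeta$ by $q^{(\wt\xi,\wt\zeta)}$. Computing
$\|(R^*)^{-1}(\xi\otimes\zeta)\|^2$ in two ways gives
\[
\sum_\beta q^{-c_\beta}\pi_\beta=q^{-2(\wt\xi,\wt\zeta)}.
\]
Keeping a single term gives (1) and (2). If $\xi=v_\nu$, computing
$\|R(\xi\otimes\zeta)\|^2$ gives
$\sum_\beta q^{c_\beta}\pi_\beta=q^{2(\nu,\wt\zeta)}$, and (3) follows.\qed

Write $z_\eta=u_{v_\nu,\eta}$ for $\eta\in V_\nu$. Apply (\ref{entries}) with
$\Phi$ equal to $R$ followed by the flip. For weight vectors $\xi,\zeta$ in any
module and $\eta\in V_\nu$ one obtains
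\begin{equation}\label{comm}
q^{(\nu,\wt\xi)}u_{\xi,\zeta}z_\eta=q^{(\wt\zeta,\wt\eta)}z_\eta u_{\xi,\zeta}
+\sum_jz_{\eta_j}u_{\xi,\zeta_j},\qquad\wt\eta_j<\wt\eta .
\end{equation}

\subsection{Left multiplication operators}
The quantum dimension of $V_\lambda$ is
\begin{equation}\label{qdim}
d_\lambda=\prod_{\alpha>0}
\frac{q^{-(\lambda+\rho,\alpha)}-q^{(\lambda+\rho,\alpha)}}
{q^{-(\rho,\alpha)}-q^{(\rho,\alpha)}} .
\end{equation}
By the orthogonality relations, the rule
$\bar m\otimes\zeta=d_\lambda^{1/2}q^{(\rho,\wt m)}u_{m,\zeta}$ identifies
$L_2(G_q)$ unitarily with $\bigoplus_\lambda\bar V_\lambda\otimes V_\lambda$.
Choose coisometric intertwiners $t:V_\nu\otimes V_\lambda\to V_{\lambda'}$ with
$\sum_tt^*t=\Pi_{\lambda'}$. For weight vectors $\xi,\eta\in V_\nu$,
(\ref{entries}) gives
\begin{equation}\label{mult}
\Pi_{\lambda'}u_{\xi,\eta}(\bar m\otimes\zeta)
=\kappa\sum_t\overline{t(\xi\otimes m)}\otimes t(\eta\otimes\zeta),\qquad
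\kappa=(d_\lambda/d_{\lambda'})^{1/2}q^{-(\rho,\wt\xi)} .
\end{equation}
There are at most $\dim V_\nu$ terms. Since
$d_\nu^{-1}\le d_\lambda/d_{\lambda'}\le d_\nu$, the factor $\kappa$ lies between
two positive constants depending only on $\nu$. For $\lambda'=\lambda+\nu$
there is a single term. We denote its intertwiner by $t_+$, normalized by
$t_+(v_\nu\otimes v_\lambda)=v_{\lambda+\nu}$.

\section{Covariant representation}
We have $\clh:=L_2(X)=\bigoplus_\lambda\clh_\lambda$ with
$\clh_\lambda=\bar M_\lambda\otimes V_\lambda$. The algebra acts by
(\ref{mult}), and $G_q$ acts on the second factor. Equivariant operators are
those that act on the first factors only.

Assume (A) and fix $\nu$ as there. Then $z_\eta\in\cla$ and
$\sum_\eta z_\eta z_\eta^*=1$. Put $z_+=z_{v_\nu}$ and $z_-=z_{\lv_\nu}$. Let
$V_\lambda^+$ and $V_\lambda^-$ be the sums of the weight spaces of $V_\lambda$
on which $(\nu,\cdot)$ is maximal and minimal, respectively. They are
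irreducible under the Levi subalgebra generated by all $k_i^{\pm1}$ and the
$E_i,F_i$ with $i\in S_\nu$. Put $M_\lambda^-=M_\lambda\cap V_\lambda^-$. For a
weight vector $m\in V_\lambda$ define its height
\[
h(m)=(\nu,\wt m-w_0\lambda)\in\delta\bbn .
\]
It vanishes exactly on $V_\lambda^-$.

The vector $\lv=\lv_{k\nu^*}$ has weight $-k\nu\in L$ and spans a one
dimensional Levi module. So $\lv\otimes V_\lambda^-$ and
$V_\lambda^-\otimes\lv$ are irreducible Levi modules containing the tensor
product of the lowest weight vectors. It follows that
\begin{equation}\label{iso}
m\mapsto t_+(\lv\otimes m)\ \mbox{ and }\ m\mapsto t_+(m\otimes\lv)
\ \mbox{ are unitaries }\ M_\lambda^-\to M^-_{\lambda+k\nu^*}.
\end{equation}
Define $Y_-:V_\lambda\to V_{\lambda+\nu^*}$ by $Y_-m=t_+(\lv_{\nu^*}\otimes m)$.
It preserves heights, and $\|Y_-m\|\le q^{h(m)}\|m\|$ by lemma~\ref{cg}(1).

\begin{lmma}\label{low}
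On $\clh_\lambda$ one has $\Pi_{\lambda+\nu^*}z_\eta^*=\bar Y_-\otimes B_\eta$,
where $\sum_\eta B_\eta^*B_\eta=1$. Moreover
$z_-^*(\bar m\otimes v_\lambda)=b_\lambda\overline{Y_-m}\otimes v_{\lambda+\nu^*}$,
where $|b_\lambda|\le1$ and $\inf_\lambda|b_\lambda|>0$.
\end{lmma}
\prf
Each $z_\eta^*$ is a multiple of some $u_{\lv_{\nu^*},\eta'}$, with
$\eta'=v_{\nu^*}$ for $z_-^*$. So (\ref{mult}) gives both formulae, on all of
$L_2(G_q)$, together with the lower bound. For $m=\lv_\lambda$ the vector
$z_\eta^*(\bar m\otimes\zeta)$ has no other isotypic component, and
$\|Y_-m\|=1$. The remaining assertions now follow from
$\sum z_\eta z_\eta^*=1$.\qed

For the rest of this section let $K=K_\mu$ with $\mu\neq0$, and take $\nu=\mu$.
Then the $z_\eta$ generate $\cla$ as a $*$-algebra. Indeed, let
$m\in M_\lambda$ have weight $n\mu$. For large $k$ there is an intertwiner
$V_{(n+k)\mu}\otimes V_{k\mu^*}\to V_\lambda$ sending
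$v_{(n+k)\mu}\otimes\lv_{k\mu^*}$ to $m$ \cite[23.3]{lu}, and one applies
(\ref{entries}).

By a \textbf{line} we mean a coset $\sigma\in\Lambda/\bbz\mu$ that meets
$\Lambda^+$. The $K$-module $V_\lambda^+$ depends only on the line through
$\lambda$, and in this way lines label the irreducible representations of $K$.
For $\lambda\in\sigma\cap\Lambda^+$ put
\[
\dim\sigma=\dim V_\lambda^+,\qquad
n_\sigma=\sup_{\lambda\in\sigma\cap\Lambda^+}\dim M_\lambda,\qquad
\clf_\sigma=\bigoplus_{\lambda\in\sigma\cap\Lambda^+}V_\lambda .
\]
Define $s_\eta$ on $\clf_\sigma$ by $s_\eta\zeta=t_+(\eta\otimes\zeta)$, and
$Y:M_\lambda\to M_{\lambda+\mu}$ by $Ym=t_+(v_\mu\otimes m)$. By (\ref{mult}),
\begin{equation}\label{cartan}
\Pi_{\lambda+\mu}z_\eta\Pi_\lambda=\kappa_\lambda\bar Y\otimes s_\eta,\qquad
z_+(\bar m\otimes v_\lambda)=\kappa_\lambda\overline{Ym}\otimes v_{\lambda+\mu}.
\end{equation}
For $\lambda_k=\lambda_0+k\mu$, (\ref{qdim}) gives
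$\kappa_{\lambda_k}=1+O(\theta^k)$.

\begin{lmma}\label{tube}
Let $W_k\subset M_{\lambda_k}$ be subspaces and $U_k:W_k\to W_{k+1}$ unitaries
with $\|Y|_{W_k}-U_k\|\le\epsilon_k$, where $\epsilon_k\ge\theta^k$. Put
$\tilde z_\eta=\bigoplus_k\bar U_k\otimes s_\eta$. Then $z_\eta-\tilde z_\eta$
has norm $O(\epsilon_k^{1/2})$ on $\bar W_k\otimes V_{\lambda_k}$, and
$z_\eta^*-\tilde z_\eta^*$ has norm $O(\epsilon_k^{1/4})$ on
$\bar W_{k+1}\otimes V_{\lambda_{k+1}}$.
\end{lmma}
\prf
We may assume $\epsilon_k\le1$. For a unit vector $m\in W_k$ we have
$\|Ym\|\ge1-\epsilon_k$. So the other isotypic components of $v_\mu\otimes m$
have norm at most $\sqrt{2\epsilon_k}$, and the first claim follows from
(\ref{mult}) and (\ref{cartan}).

Since $Y$ is a contraction,
$\|Y^*U_km-m\|^2\le2-2\,\mathrm{Re}\langle U_km,Ym\rangle\le2\epsilon_k$. Hence
$\Pi_{\lambda_k}z_\eta^*\phi=\tilde z_\eta^*\phi+O(\epsilon_k^{1/2})$ for unit
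$\phi\in\bar W_{k+1}\otimes V_{\lambda_{k+1}}$. But
$\sum\|\tilde z_\eta^*\phi\|^2=1=\sum\|z_\eta^*\phi\|^2$. So the remaining
components of $z_\eta^*\phi$ have squared norm $O(\epsilon_k^{1/2})$.\qed

\section{Equivariant spectral triples}
\subsection{The singular values}
Let $\cll$ act on $\clh_\lambda$ as the scalar $|\lambda|$. An element of $\cla$
shifts $\lambda$ by only finitely many amounts, so $\cll$ is an equivariant
Dirac operator. Its multiplicities are the classical ones. Weyl's law for the
Casimir operator on $G/K$ therefore gives $N_\cll(t)\asymp t^{\dim X}$.

\begin{thm}\label{growth}
Assume {\rm(B)}.
\begin{enumerate}
\item Every equivariant Dirac operator $D$ on $L_2(X)$ satisfies
$|D|\le a+b\cll$ for some $a,b>0$.
\item For every equivariant Dirac operator $D$, on any covariant
representation, there is a $c>0$ such that $N_D(t)\ge ct^{\dim X}$ for large $t$.
\end{enumerate}
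In particular the spectral dimension of $X$ is $\dim X$.
\end{thm}
\prf
Let $D$ act on $\clh'$. We may assume that $D$ has an invariant unit
eigenvector $\Omega$. On $L_2(X)$ take $\Omega=1$. In general, replace $D$ by
$D\otimes1$ on $\clh'\otimes\bar V$, where $V$ is an irreducible submodule of
an eigenspace; this multiplies $N_D$ by $\dim V$. The vector state of $\Omega$
is the invariant state, so we may identify $\clh$ with the closure of
$\cla\Omega$ in $\clh'$.

For $\omega\in L\cap\Lambda^+$ define
\[
T_\omega:\clh'\to V_\omega\otimes\clh',\qquad
T_\omega\phi=\sum_\eta\eta\otimes u_{v_\omega,\eta}^*\phi .
\]
This is an isometry by (\ref{entries}). It is equivariant because its adjoint
is a multiplication map. Operators on $\clh'$ will act on the last leg of
$V_\omega\otimes\clh'$, and with this convention $DT_\omega-T_\omega D$ is
bounded. Take $\nu$ as in (B) and let $T^n$ be the $n$-fold iterate of
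$T=T_\nu$. Then $\|DT^n-T^nD\|\le Cn$.

Let $h$ also denote the operator $\bar m\otimes\zeta\mapsto h(m)\bar m\otimes\zeta$
on $\clh$, and put $e=\chi_{(0,\infty)}(h)$. We first bound $D$ on
$\ker h=\bigoplus\bar M_\lambda^-\otimes V_\lambda$. Since $S=S_\nu$, the space
$M_\lambda^-$ is nonzero only when $V_\lambda^-$ is one dimensional and
$\omega=\lambda^*$ lies in $L$. Then $\bar M_\lambda^-\otimes V_\lambda$ is the
irreducible module spanned by the $u_{v_\omega,\eta}^*\Omega$, and $D$ is a
multiple of an isometry on it. The monoid $L\cap\Lambda^+$ is finitely
generated, so $\omega$ is a sum of $O(|\lambda|)$ generators. Applying the
corresponding isometries to $\Omega$ in succession gives a unit vector with
last leg in this module. By the Leibniz rule, its image under $D$ has norm
$O(1+|\lambda|)$. Hence
\begin{equation}\label{kerh}
\|D|_{\bar M_\lambda^-\otimes V_\lambda}\|\le C(1+|\lambda|).
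\end{equation}

Next let $\phi\in\bar M_\lambda\otimes V_\lambda$ be a unit vector whose first
leg has a fixed weight, of height $s$. The component of $T\phi$ in
$V_\nu\otimes\clh_{\lambda+\beta}$ has height $s-(\nu,\nu+w_0\beta)$. For
$\beta=\nu^*$ this equals $s$, and the squared norm of the component is at most
$q^{2s}$ by lemma~\ref{low}. For every other weight $\beta$ of $V_{\nu^*}$ the
height is at most $s-\delta$. The operators $T^*hT$ and $T^*eT$ preserve both
$\lambda$ and the weight of the first leg. Therefore
\[
T^*hT\le h-\delta(1-\theta)e,\qquad T^*eT\le e .
\]
Iterating and using $h\ge0$, we get $n\delta(1-\theta)(T^n)^*eT^n\le h$.

Now let $j\ge1$ and let $\phi$ be a unit vector in
$\clh_{\le j}=\bigoplus_{|\lambda|\le j}\clh_\lambda$. On this space $h\le Cj$.
So we can choose $n=O(j)$ with $\|eT^n\phi\|\le\frac14$. The vector
$g=(1-e)T^n\phi$ involves only weights $|\lambda|=O(j)$. Since $D$ preserves
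isotypic components, (\ref{kerh}) gives $\|Dg\|=O(j)$. Put $B=D(D+it)^{-1}$.
The resolvent identity gives $\|BT^n-T^nB\|\le Cn/t$, so
\[
\|B\phi\|=\|T^nB\phi\|\le\|Bg\|+\tfrac14+Cn/t\le\tfrac14+C'j/t .
\]
For $t=4C'j$ this is at most $\frac12$. On the spectral subspace $|D|>t$,
however, $B$ is bounded below by $1/\sqrt2$. Thus $\chi_{[-t,t]}(D)$ is
injective on $\clh_{\le j}$, which proves (2). If $\clh'=\clh$, then $D$
preserves $\clh_{\le j}$ and so has norm at most $t$ there. This proves (1).\qed

\subsection{The sign}
Assume (A) and fix $\nu$. Let $P=\bigoplus\bar p_\lambda\otimes1$ be an
equivariant projection of infinite rank on $\clh$ that commutes with $A$ modulo
compact operators. Put $\cln_\lambda=\overline{p_\lambda M_\lambda}\otimes v_\lambda$
and $r(\lambda)=\dim\cln_\lambda$, with $\cln_\lambda=0$ for
$\lambda\notin\Lambda^+$. A \textbf{test sequence} is a sequence of unit vectors
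$f_n\in\cln_{\lambda_n}$ with $|\lambda_n|\to\infty$. It tends weakly to zero,
so $(1-P)af_n\to0$ for all $a\in A$. The set
\[
\clj=\{a\in A:\ abf_n\to0\mbox{ for all $b\in A$ and all test sequences}\}
\]
is a proper closed two-sided ideal. We write $\equiv$ for equality modulo $\clj$.

\begin{lmma}\label{hw}
Let $a=u_{\xi,\eta}\in\cla$ with $\xi,\eta$ weight vectors. Let $(f_n)$ be a
test sequence such that $q^{(\lambda_n,\alpha_i)/2}(E_i\act a)f_n\to0$ for all
$i$. Then $\mathrm{dist}(af_n,\cln_{\lambda_n+\wt\eta})\to0$.
\end{lmma}
\prf
Since $E_if_n=0$, the hypothesis says that $E_i(af_n)\to0$. Passing to
subsequences, we may assume that $(\lambda_n,\alpha_i)$ is constant for $i$ in a
set $J$ and tends to infinity for the other $i$. The vector $af_n$ has weight
$\lambda_n+\wt\eta$. Its isotypic components are
$g_n^\gamma\in\clh_{\lambda_n+\wt\eta+\gamma}$, with $\gamma$ in a finite subset
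of $Q^+$.

By (\ref{mult}) and lemma~\ref{cg}(2), $\|g_n^\gamma\|\le Cq^{(\lambda_n,\gamma)}$.
This tends to zero unless $\gamma$ is in the span of the $\alpha_j$, $j\in J$.
Suppose $\gamma\ne0$ is in that span. Then the second leg of $g_n^\gamma$ lies in
the module generated by the highest weight vector under the $E_j,F_j$,
$j\in J$. This module is irreducible and independent of $n$ up to unitary
equivalence. The operator $\sum_{j\in J}F_jE_j$ is invertible on its weight
space of depth $\gamma$, so again $g_n^\gamma\to0$. Finally, $g_n^0$ is a highest
weight vector and $(1-P)g_n^0\to0$.\qed

\begin{ppsn}\label{key}
At least one of the following holds.
\begin{itemize}
\item[\rm(I)] There is a test sequence with $\|z_-^*f_n\|\to1$.
\item[\rm(II)] The element $z_+$ is unitary modulo $\clj$, and $z_\eta\in\clj$
for $\eta\perp v_\nu$. The compressions $Z_\lambda:\cln_\lambda\to\cln_{\lambda-\nu}$
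of $z_+^*$ satisfy $\|Z_\lambda^*Z_\lambda-1\|+\|Z_\lambda Z_\lambda^*-1\|\to0$ as
$|\lambda|\to\infty$. Consequently $r(\lambda)=r(\lambda-\nu)$ for all large
dominant $\lambda$, and $r$ is supported on finitely many cosets of $\bbz\nu$.
\end{itemize}
\end{ppsn}
\prf
\emph{Step 1: a normal element.} As $\sum z_\eta z_\eta^*=1$, not every
$z_\eta$ lies in $\clj$. Choose a unit weight vector $\eta_0$ whose weight
$\beta$ is minimal subject to $z:=z_{\eta_0}\notin\clj$. By (\ref{comm}),
\begin{equation}\label{qc}
u_{\xi,\zeta}z\equiv q^{(\beta,\wt\zeta)-(\nu,\wt\xi)}zu_{\xi,\zeta}
\qquad(u_{\xi,\zeta}\in\cla).
\end{equation}
In particular $z^*z\equiv q^{(\nu,\nu)-(\beta,\beta)}zz^*$. Taking norms in
$A/\clj$ gives $(\beta,\beta)=(\nu,\nu)$. Thus $z$ is normal modulo $\clj$ and
$\beta$ is in the Weyl orbit of $\nu$. The weight space of $\beta$ is then one
dimensional, and $E_i\eta_0=0$ unless $(\beta,\alpha_i)<0$. Put $x=zz^*$. For a
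basis vector $\eta$ of weight other than $\beta$, (\ref{qc}) applied to $z_\eta$
and $z_\eta^*$ gives
\begin{equation}\label{raise}
xz_\eta^*\equiv q^{-2k_\eta}z_\eta^*x,\qquad
k_\eta=(\nu,\nu)-(\beta,\wt\eta)\ge\delta .
\end{equation}

\emph{Step 2: compressions.} Call a sequence of dominant weights \emph{deep} if
$|\lambda_n|\to\infty$ and $(\lambda_n,\alpha_i)\to\infty$ for every $i$ with
$(\beta,\alpha_i)<0$. By minimality of $\beta$, $E_i\act z^*\in\clj$. So
lemma~\ref{hw} applies to $z^*$ and any test sequence. It applies to $z$ when
$(\lambda_n)$ is deep, because $E_i\act z=0$ unless $(\beta,\alpha_i)<0$.

Let $Z_\lambda:\cln_\lambda\to\cln_{\lambda-\beta}$ be the compression of $z^*$,
and let $x_\lambda=Z_\lambda^*Z_\lambda$. Using $z^*z\equiv x$, we get along
deep sequences
\begin{equation}\label{approx}
\|(x-x_{\lambda_n})|_{\cln_{\lambda_n}}\|\to0,\qquad
\|Z_{\lambda_n}Z_{\lambda_n}^*-x_{\lambda_n-\beta}\|\to0 .
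\end{equation}
Let $\Sigma\subset[0,1]$ be the set of limits of eigenvalues of $x_{\lambda_n}$
along deep sequences.

\emph{Step 3: $\Sigma$ contains a positive number.} By (\ref{qc}), $z^*$ commutes
up to a scalar, modulo $\clj$, with each matrix entry in $\cla$ formed from
weight vectors. As $z^*\notin\clj$, some test sequence has $z^*f_n\not\to0$.
Pass to a subsequence along which all the limits
\[
\tau_j=\lim_n\|z^{*j}f_n\|^2=\lim_n\langle f_n,x^jf_n\rangle
\]
exist and $\tau_1>0$. By the Cauchy--Schwarz inequality $(\tau_j)$ is
log-convex, so $\tau_{j+1}\ge\tau_1\tau_j>0$. By step~2, $z^{*j}f_n$ is
asymptotically in $\cln_{\lambda_n-j\beta}$. Hence $\lambda_n-j\beta$ is
dominant for large $n$, and $\liminf_n\|x_{\lambda_n-j\beta}\|\ge\tau_1$. If
$(\beta,\alpha_i)<0$, then $(\lambda_n-j\beta,\alpha_i)\ge j\delta$. A diagonal
sequence is therefore deep, and $\Sigma$ meets $[\tau_1,1]$.

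\emph{Step 4: $1\in\Sigma\subset[0,\theta]\cup\{1\}$.} Let $\tau\in\Sigma$ with
$0<\tau<1$. Take a deep test sequence with $xf_n-\tau f_n\to0$. Then
$\sum_{\eta\ne\eta_0}\|z_\eta^*f_n\|^2\to1-\tau$. Pass to a subsequence along
which every term converges. Among the basis vectors $\eta\ne\eta_0$ with nonzero
limit, choose one of minimal weight.

Now $F_i\eta$ is a combination of basis vectors of lower weight. It involves
$\eta_0$ only if $E_i\eta_0\neq0$, and in that case
$(\lambda_n,\alpha_i)\to\infty$. So lemma~\ref{hw} applies to $z_\eta^*$. By
(\ref{raise}) and (\ref{approx}), $z_\eta^*f_n$ yields approximate eigenvectors
of $x_{\lambda_n-\wt\eta}$ with eigenvalue $q^{-2k_\eta}\tau$. Thus
$q^{-2k_\eta}\tau\in\Sigma$, which forces $\tau\le\theta$. Starting from step~3
and repeating this argument finitely many times, we reach $1\in\Sigma$.

\emph{Step 5: $\beta=\nu$ or $\beta=w_0\nu$.} Let $n(\lambda)$ be the number of
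eigenvalues of $x_\lambda$ above $(1+\theta)/2$. Let $\Lambda_\varrho$ be the set
of dominant $\lambda$ with $|\lambda|\ge\varrho$ and
$(\lambda,\alpha_i)\ge\varrho$ whenever $(\beta,\alpha_i)<0$. The operators
$Z_\lambda^*Z_\lambda$ and $Z_\lambda Z_\lambda^*$ have the same nonzero
eigenvalues. By (\ref{approx}) and the gap in $\Sigma$, there is a $\varrho$ with
\[
n(\lambda)=n(\lambda-\beta)\qquad(\lambda\in\Lambda_\varrho).
\]
Since $1\in\Sigma$, there are arbitrarily large $\lambda\in\Lambda_\varrho$ with
$n(\lambda)\ne0$. Follow the points $\lambda-j\beta$, $j=0,1,\dots$. The
coordinates with $(\beta,\alpha_i)<0$ only increase, and $n$ vanishes off
$\Lambda^+$. So these points stay in $\Lambda_\varrho$, with $n\ne0$, until they
enter the ball of radius $\varrho$.

If they never enter it, then $-\beta$ is dominant and $\beta=w_0\nu$. Otherwise,
for arbitrarily large $j$, the vector $j\beta$ is within distance $\varrho$ of a
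dominant weight. Then $\beta$ is dominant and $\beta=\nu$.

If $\beta=w_0\nu$, then $1\in\Sigma$ gives (I). If $\beta=\nu$, then minimality
gives $z_\eta\in\clj$ for $\eta\perp v_\nu$, so $x\equiv1$. Every sequence
tending to infinity is now deep, and (\ref{approx}) gives the statement about
$Z_\lambda$. If $r(\lambda)\ne0$, the points $\lambda-j\nu$ must meet a fixed
ball before they leave $\Lambda^+$. This proves (II).\qed

\begin{lmma}\label{both}
Alternative {\rm(I)} cannot hold for both $P$ and $1-P$.
\end{lmma}
\prf
Let $e_\lambda$ be the projection of $M_\lambda$ onto $M_\lambda^-$. By
lemma~\ref{low} and compactness of $[P,z_-^*]$, we have
$p_{\lambda+\nu^*}Y_--Y_-p_\lambda\to0$ on $M_\lambda$. The operator $Y_-^*Y_-$
is $1$ on $M_\lambda^-$ and at most $\theta$ on its complement. Hence
$[p_\lambda,e_\lambda]\to0$, and $e_\lambda p_\lambda e_\lambda$ is nearly a
projection for large $\lambda$. Let $s(\lambda)$ be the number of its
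eigenvalues above $\frac12$. By (\ref{iso}), $s(\lambda)=s(\lambda+\nu^*)$ for
all large $\lambda$.

The space $M^-_{k\nu^*}$ is spanned by $\lv_{k\nu^*}$. Interchanging $P$ and
$1-P$ if necessary, we may assume that $s(k\nu^*)=0$ for large $k$. Then
$Pg_k\to0$, where $g_k=\overline{\lv_{k\nu^*}}\otimes v_{k\nu^*}$. Fix $\lambda$
and a weight vector $m\in M_\lambda^-$. By (\ref{mult}),
\[
u_{m,v_\lambda}g_k=\kappa\,\overline{t_+(m\otimes\lv_{k\nu^*})}\otimes
v_{\lambda+k\nu^*},
\]
with $\kappa$ bounded below uniformly in $k$. Since $Pu_{m,v_\lambda}g_k\to0$,
(\ref{iso}) shows that $s(\lambda+k\nu^*)=0$ for large $k$. Therefore
$s(\lambda)=0$ for all large $\lambda$, that is, $\|p_\lambda e_\lambda\|\to0$.
By lemma~\ref{low}, every test sequence for $P$ has
$\limsup\|z_-^*f_n\|\le q^\delta<1$.\qed

\begin{lmma}\label{stab}
If {\rm(II)} holds, then $K=K_\mu$ for some nonzero dominant $\mu$.
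\end{lmma}
\prf
Since $z_+$ is unitary modulo $\clj$, taking norms in (\ref{qc}) shows that
$u_{\xi,\zeta}\in\clj$ unless $(\nu,\wt\xi)=(\nu,\wt\zeta)$. Take a test sequence
with all $\lambda_n$ in one coset of $\bbz\nu$. Let $\omega\in\Lambda^+$ be such
that $M_\omega^-$ contains a unit weight vector $m$. We have
$\sum_\zeta\|u_{m,\zeta}^*f_n\|^2=1$, and only the $\zeta\in V_\omega^-$
contribute in the limit. So for some such $\zeta$ and some $\gamma\in Q^+$,
along a subsequence,
\[
\inf_n\|\Pi_{\lambda'_n}u_{m,\zeta}^*f_n\|>0,\qquad
\lambda_n'=\lambda_n-\wt\zeta+\gamma .
\]
This forces $r(\lambda_n')\ne0$ for large $n$. By lemma~\ref{cg}(2) it also
forces $(\nu,\gamma)=0$. Hence one of the intertwiners in (\ref{mult}) restricts
to a nonzero Levi module map
$V^+_{\omega^*}\otimes V^+_{\lambda_n}\to V^+_{\lambda'_n}$.

As a $K_\nu$-module, $V_\lambda^+$ depends only on $\lambda$ modulo $\bbz\nu$.
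Both $\lambda_n$ and $\lambda_n'$ lie in the finitely many cosets that support
$r$. So $V^+_{\omega^*}$, and with it its dual $V_\omega^-$, belongs to a finite
set of $K_\nu$-modules independent of $\omega$. Every irreducible $K_\nu$-module
is some $V_\omega^-$. Thus only finitely many of them have a $K$-fixed vector.
All multiplicities here are the classical ones, so $K_\nu/K$ is finite by the
Peter--Weyl theorem. This means that $S=S_\nu$ and $L$ has rank one. Take for
$\mu$ the dominant generator of $L$.\qed

Let $K=K_\mu$ and $\nu=\mu$. For $z=z_-$ the relations (\ref{qc}) and
(\ref{raise}) hold exactly, since no weight is lower than $w_0\mu$. So $z_-$ is
normal. If $\tau<1$ is in the spectrum of $x=z_-z_-^*$, applying the $z_\eta^*$
to approximate eigenvectors shows that some $q^{-2k_\eta}\tau$ is in it too. The
spectrum therefore lies in $[0,\theta]\cup\{1\}$. As in \cite{c-p3}, we obtain
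a unitary
\[
\Gamma=\chi_{\{1\}}(x)(z_--1)+1\in A .
\]

\begin{thm}\label{sign}
Assume {\rm(A)}, and let $D$ be an equivariant Dirac operator on $L_2(X)$ with
nontrivial sign. Then $K=K_\mu$ for a nonzero dominant weight $\mu$. For $P$
equal to one of $P_D$ and $1-P_D$, there is a nonzero finitely supported function
$r$ on the lines, with $r(\sigma)\in\bbn$ and $r(\sigma)\le n_\sigma$, such that:
\begin{enumerate}
\item there is an equivariant partial isometry
$P\clh\to\bigoplus_\sigma\clf_\sigma^{\oplus r(\sigma)}$, with finite
dimensional kernel and cokernel, that intertwines $Pz_\eta P$ with $s_\eta$
modulo compact operators;
\item $\mathrm{Index}\,P\Gamma P=-\sum_\sigma r(\sigma)\dim\sigma$.
\end{enumerate}
In particular the class of $P$ in $K^1(A)$ depends only on $r$, and the class of
$D$ is nonzero.
\end{thm}
\prf
Both $P_D$ and $1-P_D$ have infinite rank. By proposition~\ref{key} and
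lemma~\ref{both}, one of them satisfies (II). So $K=K_\mu$ by lemma~\ref{stab}.
Now repeat the argument with $\nu=\mu$, and let $P$ satisfy (II). The rank of
$p_\lambda$ is eventually a constant $r(\sigma)\le n_\sigma$ on each line, and it
vanishes outside finitely many lines.

On a line $\lambda_k=\lambda_0+k\mu$ put $W_k=p_{\lambda_k}M_{\lambda_k}$. By
(II), (\ref{cartan}) and compactness of $[P,z_+]$, the map $Y|_{W_k}$ is within
$o(1)$ of a unitary $U_k:W_k\to W_{k+1}$. Use the $U_k$ to identify all the
$W_k$, for large $k$, with $\mathbb C^{r(\sigma)}$. Then (1) follows from
lemma~\ref{tube}. Since the $z_\eta$ generate $A$, the class of $P$ is
determined by $r$.

For (2), let $V_\lambda^0$ be the sum of the weight spaces of $V_\lambda$ on which
$(\mu^*,\cdot)$ is minimal. Applying $w_0$ to the weights shows that
$\dim V_\lambda^0=\dim\sigma$. The subspace $\bigoplus V_\lambda^0$ of
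$\clf_\sigma$ reduces $s_{\lv_\mu}$. By the argument for (\ref{iso}),
$s_{\lv_\mu}$ is a unilateral shift of multiplicity $\dim\sigma$ there. On the
complement its norm is at most $q^\delta$, by lemma~\ref{cg}(1). So, modulo
compact operators, $\Gamma$ acts on $\clf_\sigma$ as the direct sum of this
shift and an identity operator. Its index is $-\dim\sigma$.\qed

\subsection{An optimal family}
\begin{thm}\label{exist}
Let $K=K_\mu$ with $\mu\ne0$. Every nonzero finitely supported $r$ with
$r(\sigma)\in\bbn$ and $r(\sigma)\le n_\sigma$ arises in theorem~\ref{sign} from
an equivariant Dirac operator $D$ on $L_2(X)$ with $|D|=1+\cll$. This operator
is $(\dim X)$-summable. It is optimal: every equivariant Dirac operator $D_0$
on $L_2(X)$ satisfies $|D_0|\le a+b|D|$ for some $a,b>0$.
\end{thm}
\prf
On each line with $r(\sigma)>0$, choose $\lambda_0$ and a subspace
$W_0\subset M_{\lambda_0}$ of dimension $r(\sigma)$. Put $W_k=Y^kW_0$. The map
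$Y$ is injective, by (\ref{cartan}) and the absence of zero divisors. For the
weights $\omega$ that occur in $W_k$, the difference $\lambda_k-\omega$ stays in
a fixed finite set. Also $(\lambda_k,\mu-\beta)\ge k\delta$ for every weight
$\beta\ne\mu$ of $V_\mu$. So lemma~\ref{cg}(3) gives
$\|Ym\|^2=(1+O(\theta^k))\|m\|^2$ on $W_k$. Lemma~\ref{tube} therefore applies
to the polar parts $U_k$ of $Y|_{W_k}$, with $\epsilon_k=O(\theta^k)$.

Let $P$ project onto the sum of all the $\bar W_k\otimes V_{\lambda_k}$ over
these lines. By lemma~\ref{tube}, $\|[P,z_\eta]\Pi_\lambda\|$ decays
exponentially in $|\lambda|$. Hence $D=(2P-1)(1+\cll)$ has bounded commutators
with the generators $z_\eta$ of $\cla$. Statements (1) and (2) of
theorem~\ref{sign} hold for $P$ by the same proof, so the sign is nontrivial.
Optimality follows from theorem~\ref{growth}.\qed

The line $\sigma=\bbz\mu$ has $n_\sigma\ge1$ and $\dim\sigma=1$. So the indices
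$\pm1$ always occur.

\begin{crlre}
\begin{enumerate}
\item Let $K$ be the semisimple subgroup of a proper subdiagram $S$. Then
$L_2(X)$ carries an equivariant spectral triple with nonzero class in $K^1(A)$
if and only if $S$ omits exactly one node. This is the case for
$Sp_q(n)/Sp_q(n-1)$ and for $SO_q(n)/SO_q(n-2)$, $n\ge5$. For $G_q$ of rank at
least two, and for $SU_q(n)/SU_q(n-k)$ with $2\le k<n$, every equivariant Dirac
operator on the $L_2$ space has trivial sign.
\item For $\ell>1$, the pairings with $\Gamma$ of the equivariant Dirac operators
on $L_2(S_q^{2\ell+1})$ are exactly the integers
$\pm\sum_{n\in F}\binom{n+\ell-1}{n}$, with $F\subset\bbn$ finite. In particular
the value $2$ is not attained when $\ell\ge3$.
\end{enumerate}
\end{crlre}
\prf
The first part follows from theorems~\ref{sign} and \ref{exist}. For the second
take $\mu=\omega_1$. By \cite[section 5]{c-p3}, $M_\lambda$ is one dimensional
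for $\lambda=k\omega_1+n\omega_\ell$ and zero otherwise. The line through
$n\omega_\ell$ thus has $n_\sigma=1$ and $\dim\sigma=\binom{n+\ell-1}{n}$.\qed

\subsection{The remaining subgroups}
Some hypothesis is needed in theorem~\ref{growth}, since the standard Podle\'s
sphere, for which $L=0$, has spectral dimension zero \cite{c-p4}. We finish by
showing that in theorem~\ref{sign}, (A) cannot be weakened to $L\ne0$.

\begin{ppsn}\label{counter}
Let $G=SU(2)\times SU(2)$, $S=\emptyset$ and $L=\bbz(\omega_1-\omega_2)$. Then
$K$ is not of the form $K_\mu$, but $L_2(X)$ carries an equivariant Dirac
operator with nontrivial sign.
\end{ppsn}
\prf
The first assertion holds because $L$ contains no nonzero dominant weight. For
$SU_q(2)$, let $|a,b\rangle$, $a+b=n$, be the standard basis of $V_n$, where
$|a,b\rangle$ has weight $a-b$. By the spin $\frac12$ Clebsch--Gordan formulae
\cite[chapter 3]{k-s}, the maps $m\mapsto t(\xi\otimes m)$, for $\xi$ a basis
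vector of $V_1$, are weighted shifts of two kinds. Those changing $a$ by $\pm1$
have weights $1+O(q^{2a})$, for a suitable choice of phases. Those changing $b$
by $\pm1$ have weights $O(q^a)$.

For $\lambda=(\lambda_1,\lambda_2)$, the space $M_\lambda$ has the basis
$|a,b\rangle\otimes|a',b'\rangle$, where $a+b=\lambda_1$, $a'+b'=\lambda_2$ and
$a+a'=b+b'=N:=(\lambda_1+\lambda_2)/2$. Take a real Lipschitz function $\varphi$
equal to $\pi$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. Define a
self-adjoint unitary $F$ on $M_\lambda$ as follows. For even $N$ put $F=(-1)^b$.
For odd $N$, let $F$ act on the two basis vectors with $b=2j,2j+1$ by
\[
\begin{pmatrix}\cos\tau&\sin\tau\\ \sin\tau&-\cos\tau\end{pmatrix},\qquad
\tau=\varphi\Bigl(\frac{\lambda_1-2j}{N}\Bigr).
\]
If only one of the two vectors exists, this matrix is diagonal and we use the
corresponding entry. For large $N$ of either parity, $F=(-1)^{b'}$ where
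$a\le0.3N$, and $F=(-1)^b$ where $a'\le0.3N$.

By (\ref{mult}), each element of $\cla$ is a finite sum of operators
$\bigoplus_\lambda\bar T\otimes B_\lambda$. Here the $B_\lambda$ are uniformly
bounded, and $T$ is a fixed product of the shifts above that preserves the
condition $a+a'=b+b'$. We estimate $[F,T]$ in three regions.
\begin{itemize}
\item Where $a\le N/4$, either $T$ is exponentially small in $N$, or it
preserves $b'$ and so commutes with $F$.
\item Where $a'\le N/4$, the same holds with $b$ in place of $b'$.
\item Where $a,a'\ge N/4$, either $T$ is exponentially small, or it is the
shift $(a,a')\mapsto(a+k,a'-k)$ with weights $1+O(q^{N/2})$. This shift fixes
$b$ and $N$, and changes $\tau$ by $O(1/N)$.
\end{itemize}
So $[F,T]=O(1/N)$ on $M_\lambda$, and $D=(\bar F\otimes1)(1+\cll)$ is an
equivariant Dirac operator. Both eigenspaces of $F$ are infinite dimensional.\qed

\end{document}
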